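\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newcommand{\Diff}{\operatorname{Diff}}
\newcommand{\Fix}{\operatorname{Fix}}

\begin{document}

\title[A short proof of the growth gap]{A short proof of the growth gap for diffeomorphisms of the interval}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be a diffeomorphism of the interval with no hyperbolic fixed points, and let $\omega$ be a modulus of continuity for $f'$. We show, by a single telescoping sum, that the derivatives of $f^{\pm n}$ do not exceed $n^2\exp(Cn\,\omega(1/n))$. Both growth gap theorems of Buhovski and Muraviev follow, and with them the bounds of Polterovich--Sodin and Borichev. The constants are explicit, and no regularity is required of $\omega$.
\end{abstract}

\maketitle

\section{Introduction and main results}

Let $\Diff_0[0,1]$ be the group of increasing $C^1$-diffeomorphisms of $[0,1]$. The \emph{growth sequence} of an element $f$ is
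\[
\Gamma_n(f)=\max\bigl\{\|(f^n)'\|_\infty,\|(f^{-n})'\|_\infty\bigr\}
=\exp\|\log (f^n)'\|_\infty,\qquad n\ge1 .
\]
By submultiplicativity it has an exponential rate $\gamma(f)=\lim\Gamma_n(f)^{1/n}$. At a fixed point $\xi$ we have $\log\Gamma_n(f)\ge n|\log f'(\xi)|$, so $\gamma(f)=1$ implies
\begin{equation}\label{par}
f'(\xi)=1\quad\text{for all }\xi\in\Fix(f).
\end{equation}

A \emph{growth gap} theorem says that, in a given smoothness class, growth which is not exponential must be much slower. The first such results are due to Polterovich and Sodin \cite{PS} in class $C^2$, and to Borichev \cite{B} in the H\"older classes.

\begin{thm}[\cite{PS}, \cite{B}]\label{T:old}
Let $f\in\Diff_0[0,1]$ and $\gamma(f)=1$. If $f$ is $C^2$, then $\Gamma_n(f)=O(n^2)$. If $f'$ is H\"older of exponent $\alpha\in(0,1)$, then $\log\Gamma_n(f)=O(n^{1-\alpha})$.
\end{thm}

Buhovski and Muraviev \cite{BM} treated the whole range between $C^1$ and $C^2$. A \emph{modulus of continuity} is a continuous, non-decreasing, subadditive function $\omega$ on $[0,1]$ with $\omega(0)=0$. Put
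\begin{gather*}
\omega_{f'}(\delta)=\max_{|x-y|\le\delta}|f'(x)-f'(y)|,\\
\Diff_0^\omega[0,1]=\{f\in\Diff_0[0,1]:\ \omega_{f'}\le K\omega\ \text{ for some constant }K\}.
\end{gather*}
We assume $\omega(1)>0$, since otherwise this group is trivial. The letters $c,C$ denote positive constants which may depend on $f$ and $\omega$, but not on $n$.

\begin{thm}[{\cite[Theorems 4 and 5]{BM}}]\label{T:BM}
Let $f\in\Diff_0^\omega[0,1]$ and $\gamma(f)=1$.

{\rm(a)} If $\omega$ is strictly increasing, then for all $n$ for which $\omega^{-1}(2/n)$ is defined,
\[
\log\Gamma_n(f)\le\log\frac{n}{\omega^{-1}(2/n)}+Cn\,\omega(1/n).
\]

{\rm(b)} If $\omega(x)/x^\alpha$ decreases near $0$ for some $\alpha\in(0,1)$, then for all $n$,
\[
\log\Gamma_n(f)\le Cn\,\omega(1/n).
\]
\end{thm}

We derive both parts from one estimate, valid for every modulus of continuity.

\begin{thm}\label{T:main}
Let $f\in\Diff_0[0,1]$ satisfy \eqref{par}, and put $a=\min f'$. Then for all $n\ge1$,
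\[
\log\Gamma_n(f)\le\log(n^2+1)+\frac{1+3n\,\omega_{f'}(1/n)}{a}.
\]
In particular, if $f\in\Diff_0^\omega[0,1]$ and $\gamma(f)=1$, then
\[
(*)\qquad\qquad \log\Gamma_n(f)\le 2\log n+Cn\,\omega(1/n).\qquad\qquad
\]
\end{thm}

The choices $\omega(\delta)=\delta$ and $\omega(\delta)=\delta^\alpha$ in $(*)$ give Theorem~\ref{T:old}. Since $\omega_{f'}(1/n)\to0$, Theorem~\ref{T:main} also shows that \eqref{par} implies $\gamma(f)=1$, a fact proved in \cite{PS} with invariant measures.

As a supplement, we give short examples showing that neither term of $(*)$ can be reduced by much. They recover the lower bounds of \cite[Theorems 6 and 7]{BM} and are not used in the proofs of Theorems~\ref{T:BM} and~\ref{T:main}.

\begin{thm}\label{T:sharp}
For every $\omega$ there are $f_1,f_2\in\Diff_0^\omega[0,1]$ with $\gamma(f_1)=\gamma(f_2)=1$ such that, for $n\ge2$,
\[
\Gamma_n(f_1)\ge cn^2,\qquad
\log\Gamma_n(f_2)\ge\frac{cn\,\omega(1/n)}{\log^2n}-C\log n .
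\]
\end{thm}

The known proofs of the upper bounds follow two routes. The first, used for Theorem~\ref{T:old} and again in the recent refinement \cite{DN}, shows that $\log\max (f^n)'$ is almost convex in $n$ and then analyses a nonlinear difference inequality. The second, used in \cite{B} for smooth maps and in \cite{BM} for general $\omega$, works with the displacement $\phi(x)=f(x)-x$. It compares $(f^n)'(x)$ with $\phi(f^n(x))/\phi(x)$, and then has to bound this ratio, although $\phi$ may be arbitrarily small. In \cite{BM} this takes estimates of $\int dx/\phi$, a case analysis on the position of the orbit, and a separate induction for part (b).

We keep the comparison of \cite[Lemma 1]{B} and \cite[Lemma 3]{BM}, but make it with $|\phi|+n^{-2}$ in place of $\phi$. The bound on the ratio is then trivial, and all the steps just listed disappear. The added constant is paid for by Lemma~\ref{L:G} below. This lemma is a form of Glaeser's inequality \cite{G}, and versions of it appear in \cite[Section 2]{B} and \cite[Claim 2]{BM}. Adding a small constant to a degenerate weight is a familiar device elsewhere, for instance in energy estimates for weakly hyperbolic equations \cite{CJS}.

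\section{Growth gap: Proofs of Theorems \ref{T:BM} and \ref{T:main}}

Cutting an interval of length $s$ into $\lceil s/h\rceil$ equal pieces shows that every modulus of continuity, and in particular $\omega_{f'}$, satisfies
\begin{equation}\label{sub}
\omega(s)\le\lceil s/h\rceil\,\omega(h)\le(1+s/h)\,\omega(h),\qquad 0\le s\le1,\quad 0<h\le1 .
\end{equation}
Thus $n\,\omega(1/n)\ge\omega(1)>0$, and additive constants can be absorbed into $Cn\,\omega(1/n)$.

In this section $f$ satisfies \eqref{par}, $\phi(x)=f(x)-x$, and $\sigma=\omega_{f'}$.

\begin{lem}\label{L:G}
For $x\in[0,1]$ and $0<h\le1$ we have $|\phi'(x)|\le|\phi(x)|/h+\sigma(h)$.
\end{lem}

\begin{proof}
If a fixed point $\xi$ lies within distance $h$ of $x$, then $\phi'(\xi)=0$, so $|\phi'(x)|\le\sigma(h)$. Otherwise $[x-h,x+h]\subset(0,1)$ and $\phi$ has constant sign on this interval, say positive. By the mean value theorem,
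\[
0<\phi(x\pm h)\le\phi(x)\pm h\phi'(x)+h\sigma(h)
\]
for both choices of sign, which gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
Fix $n$ and $x$, and put
\[
x_k=f^k(x),\qquad \ell_k=|\phi(x_k)|=|x_{k+1}-x_k|,\qquad
q_k=\frac{\ell_{k+1}+n^{-2}}{\ell_k+n^{-2}} .
\]
The orbit is monotone, so $\sum_k\ell_k\le1$. By the mean value theorem, $\ell_{k+1}=f'(y_k)\ell_k$ for some $y_k$ with $|y_k-x_k|\le\ell_k$. Hence $q_k$ is a weighted average of $f'(y_k)$ and $1=f'(0)$, so $q_k\ge a$. Moreover,
\[
q_k-f'(x_k)=\frac{\ell_k\bigl(f'(y_k)-f'(x_k)\bigr)-n^{-2}\phi'(x_k)}{\ell_k+n^{-2}} .
\]
Lemma~\ref{L:G} with $h=1/n$ gives $n^{-2}|\phi'(x_k)|\le\ell_k/n+n^{-2}\sigma(1/n)$. Using this and then \eqref{sub}, we get
\[
|q_k-f'(x_k)|\le\sigma(\ell_k)+\frac1n+\sigma(1/n)\le\frac1n+(2+n\ell_k)\,\sigma(1/n).
\]
The logarithm is $1/a$-Lipschitz on $[a,\infty)$, so summing over $0\le k<n$ yields
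\begin{align*}
\Bigl|\log\frac{\ell_n+n^{-2}}{\ell_0+n^{-2}}-\log(f^n)'(x)\Bigr|
&=\Bigl|\sum_{k=0}^{n-1}\bigl(\log q_k-\log f'(x_k)\bigr)\Bigr|\\
&\le\frac{1+3n\,\sigma(1/n)}{a}.
\end{align*}
Since $\ell_0,\ell_n\in[0,1]$, the first logarithm on the left is at most $\log(n^2+1)$ in absolute value. Taking the maximum over $x$ proves the first assertion. Estimate $(*)$ follows from $\sigma\le K\omega$ and $n^2+1\le2n^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:BM}]
(a) Let $h=\omega^{-1}(2/n)\in(0,1]$. By \eqref{sub}, $\omega(1)\le(2/h)(2/n)$. Hence $2\log n\le\log(n/h)+\log(4/\omega(1))$, and we substitute this into $(*)$.

(b) Here $\omega(1/n)\ge cn^{-\alpha}$, so the second term of $(*)$ absorbs the first.
\end{proof}

\section{Sharpness: Proof of Theorem \ref{T:sharp}}

By \eqref{sub}, $\delta\,\omega(1)\le2\omega(\delta)$, so every smooth element of $\Diff_0[0,1]$ lies in $\Diff_0^\omega[0,1]$. Both maps below fix only $0$ and $1$ and have derivative $1$ there. Hence $\gamma(f_1)=\gamma(f_2)=1$ by Theorem~\ref{T:main}.

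\begin{proof}[Proof of Theorem~\ref{T:sharp}]
The first example is standard (see \cite{PS}). Take a smooth $f_1$ with $f_1(x)<x$ on $(0,1)$, $f_1'(1)=1$, and $f_1(x)=x/(1+x)$ near $0$. For a fixed small $x>0$ we get $\Gamma_n(f_1)\ge1/(f_1^n)'(x)=(1+nx)^2$.

For the second example we follow an idea of Borichev \cite[Section 4]{B}, also used in \cite{BM}: increase the derivative along one orbit without moving that orbit. Take a smooth $g\in\Diff_0[0,1]$ with $g(x)<x$ on $(0,1)$, $g'(1)=1$, and
\[
e^{1/g(x)}=e^{1/x}+1\quad\text{for small }x>0 .
\]
This germ equals $x/\bigl(1+x\log(1+e^{-1/x})\bigr)$, so it is smooth at $0$ and $g'(0)=1$. Put $p_k=1/\log k$ and $r_k=1/(k\log^2k)$. For large $k$,
\[
g(p_k)=p_{k+1},\qquad g'(p_k)=r_{k+1}/r_k<1,\qquad p_k-p_{k+1}\sim r_k\sim r_{k+1}.
\]
Choose a smooth $\psi$ supported in $[-\frac14,\frac14]$ with $\psi(0)=0$ and $\psi'(0)=1$. For a large $m$, set
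\[
f_2=g+\sum_{k\ge m}u_k,\qquad u_k(x)=r_k\,\omega(r_k)\,\psi\Bigl(\frac{x-p_k}{r_k}\Bigr).
\]
The supports of the $u_k$ are disjoint, and $\|u_k'\|_\infty\to0$. On the support of $u_k$ we have $x-g(x)\sim r_k$, while $\|u_k\|_\infty=o(r_k)$. So, if $m$ is large enough, $f_2\in\Diff_0[0,1]$, $\Fix(f_2)=\{0,1\}$ and $f_2'(0)=f_2'(1)=1$. If $|x-y|=\delta>0$, then by \eqref{sub}
\[
|u_k'(x)-u_k'(y)|\le C\omega(r_k)\min\{1,\delta/r_k\}\le2C\omega(\delta),
\]
and the left side is non-zero for at most two indices $k$. Thus $f_2\in\Diff_0^\omega[0,1]$.

For $k\ge m$ we have $f_2(p_k)=p_{k+1}$ and $f_2'(p_k)\ge(r_{k+1}/r_k)(1+\omega(r_k))$. Therefore, for $n\ge2$,
\begin{align*}
\log(f_2^n)'(p_m)&\ge n\log\bigl(1+\omega(r_{m+n})\bigr)-\log\frac{r_m}{r_{m+n}}\\
&\ge cn\,\omega(r_{m+n})-C\log n .
\end{align*}
Finally, \eqref{sub} gives $\omega(1/n)\le C\,\omega(r_{m+n})\log^2n$.
\end{proof}

It remains to compare these examples with \cite{BM}. If $\omega(\delta)=o(\delta\log(e/\delta))$, then $\omega^{-1}(1/n)\ge n^{-1-o(1)}$. Hence
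\[
\log\Gamma_n(f_1)\ge(1-o(1))\log\frac{n}{\omega^{-1}(1/n)},
\]
which is \cite[Theorem 6]{BM}. Under the hypothesis of Theorem~\ref{T:BM}(b) we have $n\,\omega(1/n)\ge cn^{1-\alpha}$, so
\[
\log\Gamma_n(f_2)\ge\frac{cn\,\omega(1/n)}{\log^2n}\quad\text{for large }n.
\]
This is \cite[Theorem 7]{BM}, with the loss $n^{\varepsilon}$ replaced by $\log^2n$.

\end{document}
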